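\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{proof}{\noindent{\it Proof}\rm.}{\hfill $\Box$\medskip}
\newenvironment{proofof}[1]{\bigskip\noindent{\it Proof of~#1.}\rm}{\hfill $\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Trace identities with two auxiliary operators, with applications
to the optimal curvature shift in eigenvalue bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add a second auxiliary operator to the commutator trace identities of
Harrell and Stubbe. On a $d$-dimensional manifold immersed in Euclidean space
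we let the mean curvature vector $h$ play this role. We prove that the Riesz
means of order $\sigma\ge2$ of the Laplace--Beltrami operator are bounded by the
Weyl term after a shift of $\frac16\|h\|_\infty^2$, in place of the known
$\frac14\|h\|_\infty^2$. The constant $\frac16$ is the smallest one valid in all
dimensions, and it exceeds the best constant in dimension $d$ by an amount of
exact order $1/d$. For Schr\"odinger operators we lower the coefficient of
$|h|^2$ in the sharp Lieb--Thirring inequalities, and in the monotonicity
formulas behind them, to $\frac16+\frac1{12(\sigma-1)}$.
\end{abstract}

\section{Introduction}

In \cite{HS11} Harrell and Stubbe used a trace identity for commutators to
obtain semiclassically sharp spectral bounds on immersed manifolds. Let $M$ be a
$d$-dimensional manifold immersed in a Euclidean space, and let $h$ be its mean
curvature vector. (We take $h$ to be the trace of the second fundamental form,
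so that $|h|=d$ on the unit sphere.) Denote by $\lambda_j$ the Dirichlet
eigenvalues of $-\Delta$ on a domain $\Omega\subset M$, which may be a closed
manifold, and put
\[
R_\sigma(z):=\sum_j(z-\lambda_j)_+^\sigma,\qquad
L^{cl}_{\sigma,d}:=(4\pi)^{-d/2}\frac{\Gamma(\sigma+1)}{\Gamma(\sigma+1+d/2)}.
\]
According to Theorem 4.1 of \cite{HS11}, the quotient
$R_2(z)/(z+\frac14\|h\|_\infty^2)^{2+d/2}$ is nondecreasing. By Weyl's law it
follows that for $\sigma\ge2$ and all real $z$,
\begin{equation}\label{Berezin}
R_\sigma(z)\le L^{cl}_{\sigma,d}\,|\Omega|\,
\bigl(z+c\,\|h\|_\infty^2\bigr)_+^{\sigma+d/2}
\end{equation}
with $c=\frac14$. Section 5 of the same article contains Lieb--Thirring
inequalities with the classical constant and the same shift. The number
$\frac14$ comes from the Yang-type inequalities for submanifolds of
\cite{Har,EHI,ChCh}. It also appears in the Li--Yau-type bound of Cheng and Yang
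\cite{CY} and in the recent refinement of Stubbe \cite{Stu26}, which keeps $h$
under the integral sign. It cannot be lowered in the monotonicity statement for
$R_2$, because Yang's inequality is saturated by spheres.

The purpose of this article is to show that the right number in \eqref{Berezin}
is nevertheless $\frac16$. Let $c^*(d,\sigma)$ be the least $c$ for which
\eqref{Berezin} holds for all $d$-dimensional $\Omega$, in any codimension. We
prove that for every $d\ge1$ and every $\sigma\ge2$,
\begin{equation}\label{cstar}
\frac16-\frac1{6d}\ \le\ c^*(d,\sigma)\ \le\ \frac16-\frac1{120(d+2)}.
\end{equation}
The upper bound is our main result (Theorem \ref{main}), and the lower bound is
read off from the sphere. For any fixed $c<\frac16$, inequality \eqref{Berezin}
fails by a factor that grows exponentially with $d$. For Schr\"odinger operators
with arbitrary bounded potentials we replace the shift $\frac14\|h\|_\infty^2$
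by the function $(\frac16+\frac1{12(\sigma-1)})|h|^2$, and retain the
monotonicity (Theorem \ref{LT}).

The gain comes from the remainder in the trace identity, which is usually
discarded. Commuting $-\Delta$ with the position vector produces an operator
whose normal component is $-h$. A sum rule pairing this commutator with $h$
therefore gives a lower bound for the remainder. For $\sigma=2$ the remainder
can vanish at individual energies, so we integrate it over all energies above
$z$ and then argue at a point where the ratio of the two sides of
\eqref{Berezin} is largest.

We use the method of differential inequalities of \cite{HH,Stu10}. The
Cauchy--Schwarz step below is a form of the quantum Cram\'er--Rao inequality
\cite{Hel}. In the limit $r\to0$, Proposition \ref{powers} is a comparison
between the quantum Fisher information and the quantum variance of Fr\'erot and
Roscilde \cite{FR}. For the heat kernel, the shift $\frac16\|h\|_\infty^2$ can
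also be extracted from Brendle's logarithmic Sobolev inequality \cite{Bre} by
the method of Bakry, Concordet and Ledoux \cite{BCL}, but a heat kernel bound
does not yield \eqref{Berezin} with the classical constant. For domains in round
spheres, where the ambient spectrum is explicit, asymptotically sharp shifts were
found in \cite{BLPS}.

Section \ref{abstract} contains the abstract identities, which are specialized
to immersed manifolds in Section \ref{geom}. The bound \eqref{Berezin} is proved
in Section \ref{riesz} and the Lieb--Thirring inequalities in Section
\ref{LTsec}. The examples of Section \ref{examples} establish the claims of
optimality. We do not find the exact value of $c^*(d,\sigma)$ in a fixed
dimension, and we do not treat $\sigma<2$. For nonconstant potentials we gain
nothing at $\sigma=2$ and reach $\frac16$ only in the limit $\sigma\to\infty$.

\section{Trace identities with two auxiliary operators and their consequences}
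\label{abstract}

Let $H$ be a self-adjoint operator with an orthonormal basis of eigenvectors
$\phi_j$ and eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$. Let $G$ and
$F$ be bounded self-adjoint operators such that every $G\phi_j$ lies in the
domain of $H$. We write
\[
p_{jk}:=\langle[H,G]\phi_j,\phi_k\rangle
=(\lambda_k-\lambda_j)\langle G\phi_j,\phi_k\rangle,\qquad
f_{jk}:=\langle F\phi_j,\phi_k\rangle .
\]
For a continuous function $B:\R\to\R$ we abbreviate $B_j:=B(\lambda_j)$ and set
\[
K_B(\lambda,\mu):=B(\lambda)+B(\mu)-\frac2{\mu-\lambda}\int_\lambda^\mu B ,
\qquad K_B(\lambda,\lambda):=0 .
\]
If $B$ is convex, then $K_B\ge0$.

\begin{theorem}\label{identity}
a) If $B$ vanishes for large $\lambda$ and $A(\lambda):=2\int_\lambda^\infty B$,
then
\begin{equation}\label{idA}
\sum_j\Bigl(B_j\|[H,G]\phi_j\|^2-A_j\langle[H,G]\phi_j,G\phi_j\rangle\Bigr)
=\sum_{j<k}K_B(\lambda_j,\lambda_k)|p_{jk}|^2 .
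\end{equation}
b) If $E$ and $C$ are real functions with
\begin{equation}\label{summable}
\sum_j\bigl(|E_j|\,\|[H,G]\phi_j\|+|C_j|\bigr)<\infty,
\end{equation}
then
\begin{equation}\label{idB}
\begin{split}
&\sum_j\Bigl(2E_j\re\langle[H,G]\phi_j,F\phi_j\rangle+C_j\|F\phi_j\|^2\Bigr)\\
&\quad=\sum_{j<k}\Bigl(2(E_j-E_k)\re\bigl(p_{jk}\overline{f_{jk}}\bigr)
+(C_j+C_k)|f_{jk}|^2\Bigr)+\sum_jC_j|f_{jj}|^2 .
\end{split}
\end{equation}
\end{theorem}

\noindent
Part a) is in substance the sum rule of \cite{HS10}. For
$B(\lambda)=(z-\lambda)_+$ it is the identity of \cite[Theorem 2.1]{HS11} with
$G=G^*$.

\medskip
\begin{proof}
Expand each inner product by Parseval's formula. The double sums converge
absolutely by the Cauchy--Schwarz inequality, so we may collect the terms
$(j,k)$ and $(k,j)$. The quantities $|p_{jk}|^2$ and $|f_{jk}|^2$ are symmetric
in $j,k$, while $(\lambda_k-\lambda_j)|\langle G\phi_j,\phi_k\rangle|^2$ and
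$\re(p_{jk}\overline{f_{jk}})$ are antisymmetric. This gives \eqref{idB}. It also
gives \eqref{idA}, since $A_j-A_k=2\int_{\lambda_j}^{\lambda_k}B$.
\end{proof}

We call a triple of functions $(B,E,C)$ {\it admissible} if $B$ is convex,
$C\ge0$, and
\begin{equation}\label{adm}
\bigl(E(\lambda)-E(\mu)\bigr)^2\le K_B(\lambda,\mu)\bigl(C(\lambda)+C(\mu)\bigr)
\qquad\text{for all }\lambda<\mu .
\end{equation}
This property is unaffected by an increasing affine change of the variable. It
makes the quadratic form
$K_B|p|^2+2(E_j-E_k)\re(p\bar f)+(C_j+C_k)|f|^2$ nonnegative, and so
\eqref{idB} bounds the remainder in \eqref{idA} from below:

\begin{corollary}\label{CR}
If $(B,E,C)$ is admissible and \eqref{summable} holds, then
\[
\sum_{j<k}K_B(\lambda_j,\lambda_k)|p_{jk}|^2\ge
-\sum_j\Bigl(2E_j\re\langle[H,G]\phi_j,F\phi_j\rangle+C_j\|F\phi_j\|^2\Bigr).
\]
\end{corollary}

We shall need two families of admissible triples.

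\begin{proposition}\label{powers}
Let $-2\le r\le1$, $r\ne0$. If $B$ is positive and $B^r$ is affine on
$[\lambda,\mu]$, then
\begin{equation}\label{means}
K_B(\lambda,\mu)\ge\frac{1-r}3\,
\frac{(B(\lambda)-B(\mu))^2}{B(\lambda)+B(\mu)} .
\end{equation}
Moreover, for $\sigma\ge2$ and $z\in\R$ the triple $(B,\kappa B,\kappa B)$ is
admissible when $B(\lambda)=(z-\lambda)_+^{\sigma-1}$ and
$\kappa=\frac{\sigma-2}{3(\sigma-1)}$.
\end{proposition}

\begin{proof}
By homogeneity we may assume that the values of $B$ at the endpoints are
$1\pm y$ with $0<y<1$. Put $a=1-r\in[0,3]$ and use $t=B-1$ as the variable of
integration. Then
\[
\frac12K_B(\lambda,\mu)
=\frac{-\int_{-y}^yt(1+t)^{-a}\,dt}{\int_{-y}^y(1+t)^{-a}\,dt}
=y^2\,\frac{\sum_{i\ge0}\frac{a+2i}{3+2i}\,\beta_iy^{2i}}
{\sum_{i\ge0}\beta_iy^{2i}},
\]
where $\beta_0=1$ and $\beta_i=a(a+1)\cdots(a+2i-1)/(2i+1)!\ge0$. Since
$a\le3$, we have $\frac{a+2i}{3+2i}\ge\frac a3$, which proves \eqref{means}.

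For the second claim, \eqref{adm} follows from \eqref{means} with
$r=1/(\sigma-1)$ if $\mu<z$, and it is trivial if $\lambda\ge z$. If
$\lambda<z\le\mu$, then
$K_B(\lambda,\mu)\ge(1-\frac2\sigma)B(\lambda)\ge\kappa B(\lambda)$, as
required.
\end{proof}

\begin{proposition}\label{tail}
Let $q\ge\frac32$ and $\kappa=\frac{q+1}{3q}$. For $s,t\ge0$ define
\begin{align*}
B(t)&=(1+t/q)^{-q},& E(t)&=\kappa B(t),& C(t)&=\kappa B(t),\\
B(-s)&=1+s,& E(-s)&=\kappa,& C(-s)&=\kappa\,\frac{4+s}{4+4s}.
\end{align*}
Then $(B,E,C)$ is admissible.
\end{proposition}

\begin{proof}
The function $B$ is $C^1$ and convex. For two nonpositive points the left side
of \eqref{adm} vanishes. For two nonnegative points \eqref{adm} is \eqref{means}
with $r=-1/q$. It remains to consider a pair $-s<0<t$. Put
\[
b=B(t),\qquad v=1-b,\qquad \ell=\frac{\kappa v^2}{1+b},\qquad J=t-v .
\]
In this notation \eqref{adm} reads
\[
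K_B(-s,t)\ge\ell+\frac{3\ell s}{4(1+b)+s(1+4b)} .
\]
Direct integration gives $(s+t)K_B(-s,t)=tK_B(0,t)+sJ$, and $K_B(0,t)\ge\ell$ by
\eqref{means}. Hence $K_B(-s,t)\ge\ell+s(J-\ell)/(s+t)$, and it suffices to
prove that
\begin{equation}\label{two}
(1+4b)(J-\ell)\ge3\ell\qquad\text{and}\qquad 4(J-\ell)\ge3\ell t .
\end{equation}
Regard $t$ as a function of $v\in(0,1)$. Because $3\kappa\ge1$,
\[
\frac{dt}{dv}=(1-v)^{-3\kappa}\ge1+3\kappa(v+v^2+v^3+\cdots).
\]
Therefore $J\ge\kappa v^2P(v)$ with
$P(v)=\frac32+v+\frac34v^2+\frac35v^3+\frac12v^4$. On $[0,1]$ we have
\begin{align*}
(5-4v)P(v)&=\tfrac{15}2-v-\tfrac14v^2+\tfrac1{10}v^4-2v^5\ \ge\ 4,\\
(2-v)P(v)&=3+\tfrac12v+\tfrac12v^2+\tfrac9{20}v^3+\tfrac25v^4-\tfrac12v^5\ \ge\ 3 .
\end{align*}
The first line shows that $(1+4b)J\ge4(1+b)\ell$, which is the first inequality
in \eqref{two}. The second line shows that $J\ge3\ell$, so that
$J\le\frac32(J-\ell)$ and $\ell\le\frac12(J-\ell)$. Since
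$\ell\le\kappa\le\frac59$ and $v\le1$, we conclude that
\[
3\ell t=3\ell J+3\ell v\le\bigl(\tfrac52+\tfrac32\bigr)(J-\ell),
\]
which is the second inequality in \eqref{two}.
\end{proof}

\section{Sum rules for Schr\"odinger operators on immersed manifolds}\label{geom}

From now on $x=(x_1,\dots,x_n):M\to\R^n$ is a smooth isometric immersion of a
$d$-dimensional Riemannian manifold, so that $h=\Delta x$. The set
$\Omega\subset M$ is open and relatively compact, with smooth and possibly empty
boundary. We consider $H=-\Delta+V$ with Dirichlet conditions, where $V$ is
real, bounded and measurable, and we put
\[
T_j:=\int_\Omega|\nabla\phi_j|^2,\qquad
\eta_j:=\int_\Omega|h|^2|\phi_j|^2 .
\]

Multiplication by $x_a$ preserves the domain of $H$, and
\[
[H,x_a]\phi=-2\nabla x_a\cdot\nabla\phi-h_a\phi .
\]
The vector with components $\nabla x_a\cdot\nabla\phi$ is tangent to $M$ and has
length $|\nabla\phi|$, whereas $h$ is normal to $M$. Also
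$\sum_a|\nabla x_a|^2=d$. With an integration by parts for the first formula, we
obtain
\begin{align*}
\sum_a\langle[H,x_a]\phi_j,x_a\phi_j\rangle&=d,&
\sum_a\|[H,x_a]\phi_j\|^2&=4T_j+\eta_j,\\
\sum_a\langle[H,x_a]\phi_j,h_a\phi_j\rangle&=-\eta_j,&
\sum_a\|h_a\phi_j\|^2&=\eta_j .
\end{align*}
For convex $B$ let
\[
\mathcal S(B):=\sum_{j<k}K_B(\lambda_j,\lambda_k)
\sum_a|\langle[H,x_a]\phi_j,\phi_k\rangle|^2\ \ge\ 0 .
\]
Applying Theorem \ref{identity} and Corollary \ref{CR} with $G=x_a$, $F=h_a$ and
summing over $a$, we arrive at the following.

\begin{proposition}\label{sumrules}
For $\sigma\ge2$ and $B(\lambda)=(z-\lambda)_+^{\sigma-1}$,
\begin{equation}\label{S=}
\mathcal S(B)=\sum_j(z-\lambda_j)_+^{\sigma-1}(4T_j+\eta_j)
-\frac{2d}\sigma\sum_j(z-\lambda_j)_+^\sigma .
\end{equation}
For every admissible triple with $\sum_j(|E_j|\sqrt{1+T_j}+C_j)<\infty$,
\begin{equation}\label{S>}
\mathcal S(B)\ge\sum_j(2E_j-C_j)\,\eta_j .
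\end{equation}
\end{proposition}

\noindent
The bounds of \cite{HS11} follow from \eqref{S=} and $\mathcal S(B)\ge0$. All
the improvements below come from \eqref{S>}.

\section{The optimal shift for Riesz means of the Laplace--Beltrami operator}
\label{riesz}

In this section $V=0$, so that $T_j=\lambda_j\ge0$. We use Weyl's law in the
form $R_\sigma(z)\sim L^{cl}_{\sigma,d}|\Omega|z^{\sigma+d/2}$ as $z\to\infty$,
for $\sigma=0$ and $\sigma=2$.

\begin{theorem}\label{main}
Let $\Omega$ be a domain in a $d$-dimensional manifold immersed in a Euclidean
space, as in Section \ref{geom}. Then for all $\sigma\ge2$ and $z\in\R$,
\[
R_\sigma(z)\le L^{cl}_{\sigma,d}\,|\Omega|\,
\Bigl(z+\tfrac16\|h\|_\infty^2\Bigr)_+^{\sigma+d/2}.
\]
More precisely, $\frac16$ may be replaced by $\frac16-\frac1{120(d+2)}$.
\end{theorem}

\begin{corollary}\label{LY}
For every $k\ge1$,
\[
\frac1k\sum_{j\le k}\lambda_j+\frac{\|h\|_\infty^2}6\ \ge\
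\frac d{d+4}\Bigl(\frac{2(d+2)}{d+4}\Bigr)^{2/d}
\Bigl(\frac k{L^{cl}_{0,d}|\Omega|}\Bigr)^{2/d}.
\]
\end{corollary}

\begin{remarks}\rm
a) By exhaustion with smooth domains, both statements extend to every open set
of finite volume on which $h$ is bounded.

b) For $-\Delta+V$ the min-max principle gives the bound of Theorem \ref{main}
with $z-\inf V$ in place of $z$ on the right.

c) The formulas of Section \ref{geom} remain true when $\nabla$ is replaced by a
magnetic gradient with a smooth real vector potential. So do the results of this
section and the next.
\end{remarks}

We fix a number $\eta>0$ such that $|h|^2\le\eta$ on $\Omega$, and introduce the
abbreviations
\[
q=1+\frac d2,\qquad m=q+1,\qquad \kappa=\frac m{3q},\qquad
\varepsilon=\frac\eta{12q},\qquad W=L^{cl}_{2,d}|\Omega|,
\]
\[
\tau_0=\frac{1-\kappa}4\,\eta=(2q-1)\varepsilon=\frac\eta6-\varepsilon .
\]
The main step is a bound with the smaller shift $\tau_0$ and an error term
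involving $R_1$.

\begin{proposition}\label{key}
Let $z>\lambda_1$ and $w=z+\tau_0$. Then
\begin{equation}\label{keyineq}
R_2(z)\le Ww^m+2\varepsilon R_1(z)\Bigl(1-\frac3{4(1+\rho)}\Bigr),
\qquad \rho:=\frac{qR_2(z)}{wR_1(z)} .
\end{equation}
\end{proposition}

\begin{proof}
We take the triple of Proposition \ref{tail} in the variable
$t=q(\lambda-z)/w$, and regard $B,E,C$ as functions of $\lambda$. Thus
$B(\lambda)=w^q(\lambda+\tau_0)^{-q}$ for $\lambda\ge z$, and $B$ continues as
its tangent line for $\lambda\le z$. Writing
$B^\zeta(\lambda):=(\zeta-\lambda)_+$, we have
\[
B(\lambda)=\int_z^\infty B^\zeta(\lambda)\,B''(\zeta)\,d\zeta,\qquad
B''(\zeta)=qm\,w^q(\zeta+\tau_0)^{-m-1}\quad(\zeta>z).
\]
Since $R_2'=2R_1$ and $d+4=2m$, formula \eqref{S=} with $\sigma=2$ can be
written as
\[
\mathcal S(B^\zeta)=2(\zeta+\tau_0)^{m+1}\frac{d}{d\zeta}
\frac{R_2(\zeta)}{(\zeta+\tau_0)^m}
+\sum_jB^\zeta(\lambda_j)(\eta_j-4\tau_0).
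\]
We integrate this against $B''(\zeta)\,d\zeta$ over $(z,\infty)$. Tonelli's
theorem applies on the left. On the right we use Weyl's law, which also shows
that $\sum_jB_j\sqrt{1+\lambda_j}<\infty$. The result is
\[
\mathcal S(B)=\frac{2qm}w\bigl(Ww^m-R_2(z)\bigr)+\sum_jB_j(\eta_j-4\tau_0).
\]
Combining this with \eqref{S>}, we get
\begin{equation}\label{combined}
\frac{2qm}w\bigl(R_2(z)-Ww^m\bigr)\le
\sum_j\Bigl((B_j-2E_j+C_j)\eta_j-4\tau_0B_j\Bigr).
\end{equation}

Let $s_j:=q(z-\lambda_j)_+/w$. The definition of the triple shows that for every
$j$,
\[
\kappa B_j-2E_j+C_j=\kappa\Bigl(s_j-\frac{3s_j}{4(1+s_j)}\Bigr)\ge0 .
\]
In particular $B_j-2E_j+C_j\ge0$, so we may replace $\eta_j$ by $\eta$ in
\eqref{combined}. Since $4\tau_0=(1-\kappa)\eta$, this gives
\[
R_2(z)-Ww^m\le\frac{2\varepsilon w}q\sum_j
\Bigl(s_j-\frac{3s_j}{4(1+s_j)}\Bigr).
\]
Finally, $\sum_js_j=qR_1(z)/w$ and $\sum_js_j^2=\rho\sum_js_j$. By the
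Cauchy--Schwarz inequality,
\[
\sum_j\frac{s_j}{1+s_j}\ge\frac{(\sum_js_j)^2}{\sum_js_j(1+s_j)}
=\frac{\sum_js_j}{1+\rho},
\]
and \eqref{keyineq} follows.
\end{proof}

\begin{proofof}{Theorem \ref{main}}
Put $\vartheta=\frac{19}{20}$ and
\[
\tau:=\tau_0+\vartheta\varepsilon=\Bigl(\frac16-\frac1{120(d+2)}\Bigr)\eta .
\]
The function $\Phi(z):=R_2(z)/(z+\tau)^m$ is $C^1$ on $[0,\infty)$, vanishes at
$0$, and tends to $W$ at infinity. Suppose that $\sup\Phi>W$. Then the supremum
is attained at some $z>\lambda_1$. With $Z:=z+\tau$, the condition $\Phi'(z)=0$
reads
\begin{equation}\label{crit}
2ZR_1(z)=mR_2(z).
\end{equation}
Since $R_2(z)\le zR_1(z)$, we obtain $2Z\le m(Z-\tau)$, that is,
$Z\ge m\tau/(m-2)$. Consequently
\[
y:=\frac{m\varepsilon}Z\le\frac{(m-2)\varepsilon}{\tau_0}
=\frac{q-1}{2q-1}<\frac12 .
\]
In Proposition \ref{key} we now have $w=Z(1-\vartheta y/m)$. By \eqref{crit},
\[
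\rho=\frac{2q}{m-\vartheta y}\le2,\qquad 2\varepsilon R_1(z)=yR_2(z).
\]
Hence \eqref{keyineq} yields
\[
\bigl(1-\tfrac34y\bigr)R_2(z)\le WZ^m(1-\vartheta y/m)^m
\le WZ^me^{-\vartheta y}.
\]
As $e^{-\vartheta/2}<0.622<\frac58$, convexity shows that
$e^{-\vartheta y}\le1-\frac34y$ on $[0,\frac12]$. Thus $\Phi(z)\le W$, a
contradiction.

We have proved that $R_2(z)\le W(z+\tau)_+^m$ for all real $z$. Letting $\eta$
decrease to $\|h\|_\infty^2$ settles the case $\sigma=2$. For $\sigma>2$ we
follow Aizenman and Lieb \cite{AL}: we replace $z$ by $z-t$ and integrate
against $t^{\sigma-3}\,dt$ over $(0,\infty)$.
\end{proofof}

\begin{proofof}{Corollary \ref{LY}}
Let $\Lambda$ be the left side, and choose $z$ so that
$Z:=z+\frac16\|h\|_\infty^2=\frac{d+4}d\Lambda$. By Jensen's inequality,
$R_2(z)\ge k(Z-\Lambda)^2=4kZ^2/m^2$. By Theorem \ref{main},
$R_2(z)\le\frac2{qm}L^{cl}_{0,d}|\Omega|Z^m$. Solving for $Z$ gives the claim.
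\end{proofof}

\section{Monotonicity of eigenvalue moments and Lieb--Thirring inequalities with
a smaller curvature term}\label{LTsec}

We return to general potentials. For $\sigma>2$ the remainder $\mathcal S(B)$
can be estimated at each energy separately, so that the monotonicity survives
and $h$ need not be replaced by its supremum. Let
\[
c_\sigma:=\frac16+\frac1{12(\sigma-1)} .
\]
This number decreases from $c_2=\frac14$ to $\frac16$ as $\sigma$ increases.

\begin{theorem}\label{LT}
Let $\sigma\ge2$, let $V$ be bounded and measurable, and let
$H_\alpha:=\alpha(-\Delta+c_\sigma|h|^2)+V$. Then
\[
\alpha\mapsto\alpha^{d/2}\tr(H_\alpha)_-^\sigma
\]
is nonincreasing on $(0,\infty)$. Consequently, for all $\alpha>0$ and
$z\in\R$,
\begin{equation}\label{LTineq}
\tr(-\alpha\Delta+V-z)_-^\sigma\le\alpha^{-d/2}L^{cl}_{\sigma,d}
\int_\Omega\bigl(V-z-\alpha c_\sigma|h|^2\bigr)_-^{\sigma+d/2}.
\end{equation}
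\end{theorem}

\begin{proof}
We insert the triple of Proposition \ref{powers} into \eqref{S>} and compare
with \eqref{S=}. Since $1-\frac{\sigma-2}{3(\sigma-1)}=4c_\sigma$, we find that
for every bounded potential and every $z$,
\begin{equation}\label{virial}
\sum_j(z-\lambda_j)_+^{\sigma-1}(T_j+c_\sigma\eta_j)\ge
\frac d{2\sigma}\sum_j(z-\lambda_j)_+^\sigma .
\end{equation}
We apply this to $\alpha^{-1}H_\alpha$ with $z=0$. The operators $H_\alpha$ form
an analytic family with compact resolvent, so their eigenvalues can be labelled
as analytic functions $\mu_j(\alpha)$. Locally in $\alpha$ only finitely many of
them are negative, and $\mu_j'=T_j+c_\sigma\eta_j$ by the Feynman--Hellmann
theorem. Therefore
\[
\alpha\frac d{d\alpha}\tr(H_\alpha)_-^\sigma
=-\sigma\alpha\sum_j(-\mu_j)_+^{\sigma-1}(T_j+c_\sigma\eta_j)
\le-\frac d2\tr(H_\alpha)_-^\sigma ,
\]
which is the asserted monotonicity.

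If $V$ is continuous on $\overline\Omega$, the semiclassical Weyl law states
that $\alpha^{d/2}\tr(H_\alpha)_-^\sigma$ tends to
$L^{cl}_{\sigma,d}\int_\Omega V_-^{\sigma+d/2}$ as $\alpha\to0$. This limit is
thus an upper bound for every $\alpha$. A bounded measurable $V$ is the almost
everywhere limit of uniformly bounded continuous functions. The corresponding
operators converge in the norm resolvent sense, so the upper bound extends to
$V$. For fixed $\alpha$ we obtain \eqref{LTineq} by using
$V-z-\alpha c_\sigma|h|^2$ as the potential.
\end{proof}

\begin{corollary}\label{heat}
a) For $V=0$ and $\sigma\ge2$, the quotient
\[
\frac{R_\sigma(z)}{(z+c_\sigma\|h\|_\infty^2)^{\sigma+d/2}}
\]
is nondecreasing for $z>0$.

b) For every bounded measurable $V$ and every $t>0$,
\[
\tr e^{-t(-\Delta+\frac16|h|^2+V)}\le(4\pi t)^{-d/2}\int_\Omega e^{-tV}.
\]
\end{corollary}

\begin{proof}
For $V=0$, inequality \eqref{virial} implies
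$(z+c_\sigma\|h\|_\infty^2)R_\sigma'\ge(\sigma+\frac d2)R_\sigma$, which is a).
For b) we use \eqref{LTineq} with $\alpha=1$, $z=\sigma/t$ and the potential
$V+\frac16|h|^2$. We multiply by $(t/\sigma)^\sigma$ and let $\sigma\to\infty$.
Fatou's lemma applies on the left. On the right the integrand converges
uniformly, and $\sigma^{d/2}L^{cl}_{\sigma,d}\to(4\pi)^{-d/2}$.
\end{proof}

\section{Examples}\label{Examples}\label{examples}

The optimality statements can all be checked on the unit sphere
$\mathbb S^d\subset\R^{d+1}$. There $|h|^2=d^2$, the eigenvalues are
$l(l+d-1)$ with $l=0,1,\dots$, and $L^{cl}_{0,d}|\mathbb S^d|=2/d!$.

Suppose first that \eqref{Berezin} holds on $\mathbb S^d$ for some $\sigma$ and
$c$. Taking the Laplace transform in $z$ gives
$\tr e^{t\Delta}\le(4\pi t)^{-d/2}|\mathbb S^d|\,e^{cd^2t}$. On the other hand,
the heat trace expansion \cite{MS} reads
\[
\tr e^{t\Delta}=(4\pi t)^{-d/2}|\mathbb S^d|
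\Bigl(1+\frac{d(d-1)}6\,t+O(t^2)\Bigr)\qquad(t\to0).
\]
Hence $c\ge\frac{d-1}{6d}$. Together with Theorem \ref{main} this proves
\eqref{cstar}. The same comparison shows that $\frac16$ is the best
dimension-free constant in Corollary \ref{heat}\,b), and that $c_\sigma$ in
\eqref{LTineq} cannot be replaced in all dimensions by a number below $\frac16$.

Next we show how badly \eqref{Berezin} fails for fixed $\sigma$ and fixed
$0\le c<\frac16$. Let $\nu$ be a positive integer, $l=\nu d$, and
$z=l(l+d-1)+1$. The spherical harmonics of degree at most $l$ span a space of
dimension at least $\binom{l+d}d$, so $R_\sigma(z)\ge\binom{l+d}d$. Let $Q_d$ be
the left side of \eqref{Berezin} divided by the right side. By Stirling's
formula,
\begin{align*}
\liminf_{d\to\infty}\frac{\log Q_d}d
&\ge(\nu+1)\log(\nu+1)-\nu\log\nu-1-\tfrac12\log(\nu^2+\nu+c)\\
&=\frac{\frac16-c}{2(\nu+\frac12)^2}+O(\nu^{-4}).
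\end{align*}
This is positive for large $\nu$. Thus a shift below $\frac16\|h\|_\infty^2$
cannot be compensated by any prefactor that is subexponential in $d$.

The sphere also shows that Theorem \ref{main} does not follow from a
monotonicity property of $R_2$. For $0\le z\le d$ we have $R_2(z)=z^2$, and
$z^2/(z+cd^2)^{2+d/2}$ is nondecreasing on this interval only if $c\ge\frac14$.
In particular $c_2=\frac14$ is optimal in Corollary \ref{heat}\,a).

Finally, the lower bound in \eqref{cstar} need not be the exact constant. On
$\mathbb S^2$ inequality \eqref{Berezin} with $\sigma=2$ reads
$R_2(z)\le\frac13(z+4c)^3$. The choice $z=\frac89$ gives
$c^*(2,2)\ge\frac19>\frac1{12}$. We do not know whether spheres determine
$c^*(d,\sigma)$ in every dimension, or whether \eqref{LTineq} holds with
$\frac16$ in place of $c_\sigma$ for all $\sigma\ge2$.

\end{document}
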